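\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=0.75in]{geometry}
\begin{document}
\title{Order Dependent Renormalization Schemes\\ and the Infrared Fixed Point}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The infrared fixed point is examined in renormalization schemes in which a physical quantity $R$ is a polynomial in the coupling $a$. It is shown that if the scheme invariants grow factorially, the fixed point found at order $N$ in any fixed scheme of this kind falls to zero like $1/N$. At the same orders, so does the fixed point selected by minimal sensitivity. Terminating schemes are then constructed in which the coefficient of $a^2$ grows linearly with $N$. For a Borel summable beta function that obeys local analyticity conditions, and that may be singular at its zero, these schemes are proved to give the exact fixed point and critical exponent as $N\to\infty$, and the exact $R$ uniformly in the energy. When the beta function is analytic at its zero, no method can improve the exponent in the rate of convergence.
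\end{abstract}

\section{Introduction}

A prediction made at finite order in perturbation theory depends on the mass scale $\mu$ and on the other parameters that specify the renormalization scheme (RS). This dependence is most severe at low energy, where the very existence of a zero of the renormalization group (RG) function $\beta$ varies from one RS to another.

Chishtie and McKeon [1] have argued that the infrared (IR) fixed point should be found in a RS in which the expansion of the physical quantity $R$ terminates, as $R$ then involves no infinite sum. For $e^+e^-\to$ hadrons with three massless flavours, their four-loop value for the IR limit of $R$ is $0.278$. The principle of minimal sensitivity (PMS) [2] has also been applied to this limit [3--6], and at the same order gives $0.199\pm0.073$ [6]. It has been conjectured that the PMS induces convergence when the perturbative series diverges [6, 7]. Its fixed point has been studied at high orders in the Banks--Zaks limit [8], but there factorial growth is absent.

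We will determine how both prescriptions behave at high order when the coefficients do grow factorially, and then give a prescription that converges. After fixing notation in Section 2, we show in Section 3 that in a fixed terminating RS the IR limit found at order $N$ vanishes like $1/N$, whatever the exact limit may be (eq. (14)). In Section 4 the same law is found for the PMS (eq. (23)). Our main result is in Section 5. If the terminating RS is changed with the order in an explicit way, then under the assumptions of eqs. (35--37) the perturbative prediction converges to the exact one at all energies, including the IR limit (eqs. (40, 41)). The construction builds on the order dependent mappings of refs. [9--11], with which it is compared in Section 6.

\section{Finite Renormalization}

With $a=\alpha_s/\pi$ and centre of mass energy $Q$, we write
\begin{equation}\tag{1}
R_{e^+e^-}=3\Big(\sum_i q_i^2\Big)(1+R),\qquad R=P(a)=\sum_{n\ge0}T_na^{n+1}\qquad(T_0=1),
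\end{equation}
where the couplant satisfies
\begin{equation}\tag{2}
\mu\frac{da}{d\mu}=\beta(a)=-ba^2B(a),\qquad B(a)=\sum_{n\ge0}c_na^n\qquad(b>0,\ c_0=1,\ c_1=c).
\end{equation}
The ratio $\mu/Q$ is held fixed and is regarded as part of the RS. The coefficients $\rho_n$ in
\begin{equation}\tag{3}
Q\frac{dR}{dQ}=-bR^2F(R),\qquad F(R)=\sum_{n\ge0}\rho_nR^n\qquad(\rho_0=1,\ \rho_1=c)
\end{equation}
are RS invariants [2, 12]. By eqs. (1--3),
\begin{equation}\tag{4}
B(a)=J(a)F(P(a)),\qquad J(a)=\frac{P(a)^2}{a^2P'(a)} .
\end{equation}
A RS can thus be specified by choosing $P$, after which $c_n$ is fixed by $\rho_1,\ldots,\rho_n$. We call the RS terminating if $P$ is a polynomial. The choice made in ref. [1] is $P=a+1.6401a^2$.

Eq. (2) is integrated by $K[B](a)=b\ln(\mu/\Lambda)$, where [2]
\begin{equation}\tag{5}
K[B](a)=\frac1a+c\ln a-\int_0^a\frac{dx}{x^2}\left(\frac1{B(x)}-1+cx\right),
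\end{equation}
and eq. (3) is likewise integrated by $K[F](R)=b\ln(Q/\Lambda_R)$. These are related by
\begin{equation}\tag{6}
K[F](P(a))=K[B](a)-T_1 ,
\end{equation}
since by eq. (4) the two sides have the same derivative, and their difference vanishes as $a\to0$. Hence $T_1=b\ln(\mu/Q)+b\ln(\Lambda_R/\Lambda)$. The renormalization $a^*=a+x_2a^2+\ldots$ replaces $T_1$ by $T_1-x_2$, so that at fixed $\Lambda$ we have $x_2=b\ln(\mu/\mu^*)$. This is the identification made in refs. [1, 2], and is equivalent to the relation of ref. [13].

A calculation to order $N$ (that is, to $N+1$ loops) supplies $\rho_1,\ldots,\rho_N$. The resulting prediction is
\begin{equation}\tag{7}
R_N(Q)=P(a),\qquad K[B_N](a)=b\ln\frac{Q}{\Lambda_R}+T_1,\qquad B_N(a)=\sum_{n=0}^Nc_na^n .
\end{equation}
If $B_N$ has a smallest positive zero $a_N$, the IR limit of eq. (7) is $R_N^*=P(a_N)$. We denote the slope of $-ba^2B_N(a)$ at $a_N$ by $\gamma_N$.

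In what follows $[x^j]$ extracts the coefficient of $x^j$. The letter $C$ denotes positive constants that do not depend on $N$, and $X\asymp Y$ means $Y/C\le X\le CY$. All estimates are for sufficiently large $N$.

\section{Infrared Fixed Points in a Fixed Scheme}

Let $P$ be a fixed polynomial. Suppose that at all large orders $B_N$ has a zero, real or complex, of modulus at least $a_0>0$. Then
\begin{equation}\tag{8}
|c_N|a_0^N\le\sum_{n<N}|c_n|a_0^n ,
\end{equation}
so the sum on the right at most doubles from one order to the next. The series for $B$ therefore has a non-zero radius of convergence, and by eq. (4) so does that for $F$. Thus if the series in eq. (3) diverges for all $R\neq0$, the fixed points $a_N$ cannot approach a non-zero limit.

Much more can be said when
\begin{equation}\tag{9}
\rho_n=G\,n!\,n^\nu\zeta^{-n}\,(1+o(1))\qquad(G,\nu,\zeta\ \text{real};\ G\zeta\ne0),
\end{equation}
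which is the behaviour due to a renormalon at the point $\zeta$ of the Borel plane. We fix $L>0$ and define $\epsilon>0$ by $|\rho_N|\epsilon^N=L$. By Stirling's formula, $N\epsilon\to e|\zeta|$. The sequence $n!(\epsilon/|\zeta|)^n$ is $O(1/N)$ at $n=1$, is $2^{-N/2+o(N)}$ at $n=\lfloor N/2\rfloor$, and is of order $LN^{-\nu}$ at $n=N$. As its logarithm is convex in $n$, it follows that
\begin{equation}\tag{10}
|\rho_n|\epsilon^n\le\frac CN\Big(\frac23\Big)^n\quad(1\le n\le N/2),\qquad
|\rho_n|\epsilon^n\le CL\Big(\frac23\Big)^{N-n}\quad(N/2<n\le N).
\end{equation}
Here $C$ is independent of $L$, although how large $N$ must be depends on $L$.

From eq. (4),
\begin{equation}\tag{11}
\frac{c_n}{\rho_n}=\sum_{j=0}^n\frac{\rho_{n-j}}{\rho_n}\,[a^j]\,J(a)\left(\frac{P(a)}a\right)^{n-j}.
\end{equation}
On some disc $|a|\le a_1$ we have $|J|\le2$ and $|P/a|\le e^{C|a|}$. We also have $|\rho_{n-j}/\rho_n|\le C^{j+1}n^{-j}$, because $n!/(n-j)!\ge(n/e)^j$. Cauchy's estimate on the circle $|a|=a_1j/n$ then bounds the $j$th term by $(C/j)^j$ for $j\ge1$. At fixed $j$ this term tends to $(\zeta T_1)^j/j!$, and so by dominated convergence
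\begin{equation}\tag{12}
c_n=\rho_n\left(e^{\zeta T_1}+o(1)\right).
\end{equation}
(Transformation laws of this type are well known [14, 15].) In particular, eq. (10) also holds for $c_n$.

We now take $L=1$ and split $B_N$ at $n=N/2$. For $|a|\le0.9\epsilon$, eq. (10) gives $B_N=1+o(1)$. For $|a|\ge0.9\epsilon$, the terms with $1\le n\le N/2$ add up to $O\big((1+|c_Na^N|)/N\big)$. The ratio of the term with $n=N-l>N/2$ to $c_Na^N$ is bounded by $C(3/4)^l$. At fixed $l$ this ratio is $y^l+o(1)$, where $y=\zeta/(Na)$ and $|y|\le1/2$. Hence, uniformly for complex $a$ with $|a|\ge0.9\epsilon$,
\begin{equation}\tag{13}
B_N(a)=1+\frac{c_Na^N}{1-y}+o\left(1+|c_Na^N|\right).
\end{equation}
Every zero of $B_N$ must therefore have $|c_Na^N|\asymp1$, so that $|a|=\epsilon(1+O(1/N))$. There is a positive zero if $\rho_N<0$, and there is none if $\rho_N>0$. The same splitting applied to $\sum nc_na^n$ shows that $aB_N'(a)=-N(1+o(1))$ at a zero. We conclude that in every fixed terminating RS, an IR fixed point occurs at precisely those large orders for which $\rho_N<0$, and at these orders
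\begin{equation}\tag{14}
R_N^*=\frac{e|\zeta|}N\,(1+o(1)),\qquad\gamma_N\to eb|\zeta| .
\end{equation}
The estimates are uniform over all $P$ with $|T_j|\le\tau^j$ for a fixed $\tau$. Eq. (14) thus remains true if $P$ is varied with the order within such a family.

Eq. (9) can be derived for $R_{e^+e^-}$ in the large $b$ limit. In this limit $B=1$ in the $\overline{MS}$ scheme, and with $\mu=Q$ and $u=bt/2$ [14, 16, 17],
\begin{equation}\tag{15}
\sum_{n\ge0}T_n\frac{t^n}{n!}=\frac{\sin\pi u}{\pi u}\,\frac{32\,e^{5u/3}}{3(2-u)}\sum_{k\ge2}\frac{(-1)^kk}{\left(k^2-(1-u)^2\right)^2}.
\end{equation}
The only singularity in $|u|<2$ is a simple pole at $u=-1$. Thus $T_n$ is asymptotic to a non-zero multiple of $n!\,\zeta^{-n}$, with $\zeta=-2/b$. Since $F=a^2P'/P^2$, Lagrange's formula gives
\begin{equation}\tag{16}
\rho_n=[a^n]\,P'(a)^2\,(P(a)/a)^{-n-3}.
\end{equation}
Let $S$ be the part of $P$ that contains the $T_k$ with $k\le n/2$. On $|a|=3|\zeta|/n$, both $S/a$ and $S'$ are $1+O(1/n)$, by the convexity used for eq. (10). The contribution of $S$ alone to eq. (16) is therefore $O((n/3|\zeta|)^n)=o(|T_n|)$. Each remaining coefficient $T_{n-j}$ $(j<n/2)$ enters linearly, multiplied by
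\begin{equation}\tag{17}
[a^j]\left\{2(n-j+1)S'(S/a)^{-n-3}-(n+3)S'^2(S/a)^{-n-4}\right\}.
\end{equation}
This is bounded by $Cn(n/3|\zeta|)^j$, and at fixed $j$ it equals $n^{j+1}\big((-T_1)^j/j!+o(1)\big)$. As $|T_{n-j}/T_n|\le C(e|\zeta|/n)^j$ and $e<3$, dominated convergence gives $\rho_n=nT_ne^{-\zeta T_1}(1+o(1))$. This is eq. (9) with $\nu=1$. In the large $b$ limit, then, every fixed terminating RS has a fixed point at alternate large orders, with
\begin{equation}\tag{18}
R_N^*=\frac{2e}{bN}\,(1+o(1)),\qquad\gamma_N\to2e .
\end{equation}
This ``infrared'' fixed point is produced entirely by the first ultraviolet renormalon.

\section{Infrared Fixed Points and Minimal Sensitivity}

The PMS selects a different polynomial $P$, of degree $N+1$, at each order, and so it is not covered by Section 3. Let $a$ now denote the couplant at the fixed point, and set $t_m=c_ma^m$, $u_m=T_ma^m$ and $g_m=t_0+\ldots+t_m$. The PMS conditions at a fixed point are (see ref. [5], or eq. (4.15) of ref. [8])
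\begin{equation}\tag{19}
(N-1)(m+1)u_m=(N-2m)t_m-g_m\quad(1\le m\le N),\qquad g_N=0 .
\end{equation}
With $t(x)=\sum_0^Nt_mx^m$, $u(x)=\sum_1^Nu_mx^m$ and $s=(x+xu)'$, eq. (4) requires that
\begin{equation}\tag{20}
t\,s=(1+u)^2F\big(ax(1+u)\big)
\end{equation}
through order $x^N$. We define
\begin{equation}\tag{21}
f_m=\sum_{n=1}^m\rho_na^n[x^{m-n}](1+u)^{n+2},\qquad p_m=\sum_{i=1}^{m-1}u_i\big(u_{m-i}-(i+1)t_{m-i}\big),
\end{equation}
which involve only the $t_i$ and $u_i$ with $i<m$. At order $x^m$, eq. (20) reads $t_m+(m-1)u_m=f_m+p_m$, or by eq. (19)
\begin{equation}\tag{22}
2m(N-m)t_m=(m-1)g_{m-1}+(m+1)(N-1)(f_m+p_m).
\end{equation}
For any $a$, this fixes $t_1,\ldots,t_{N-1}$ in turn, and then $t_N=-g_{N-1}$. What remains is the condition $E(a)=0$, where the polynomial $E$ is the coefficient of $x^N$ on the right side of eq. (20) minus that on the left. The PMS fixed point is taken to be the smallest positive root of $E$ [6, 8].

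We will show that if eq. (9) holds, this root exists at every large order with $\rho_N<0$, and that at these orders
\begin{equation}\tag{23}
R_N^*=\frac{e|\zeta|}N\,(1+o(1)),\qquad\gamma_N=\frac12\,eb|\zeta|\,\ln N\,(1+o(1)).
\end{equation}

The key observation is that the left side of eq. (20) is linear in $U=t^2$. By eq. (19), $(N-1)s=Nt-2xt'-t/(1-x)$, and so with $V=U/(1-x)$,
\begin{equation}\tag{24}
\frac{t\,s}{1-x}=V-\frac{xV'}{N-1}.
\end{equation}
Let $U_m$ and $V_m$ be the coefficients of $U$ and $V$. We put $k_m=N+1-m$, $Z_m=(N-m)V_m/(N-1)$ and
\begin{equation}\tag{25}
h_m=[x^m]u^2+2u_m+\frac{U_m}{N-1}=[x^m]u^2+\frac{U_m-2t_m}{N-1}+\frac{2(k_mt_m-g_m)}{(m+1)(N-1)} ,
\end{equation}
where the second form follows from eq. (19). Eq. (24) says that $Z_m-Z_{m-1}=[x^m]ts+U_m/(N-1)$. Since $Z_N=0$, eq. (20) now leads to
\begin{equation}\tag{26}
Z_m=\frac N{N-1}+\sum_{i=1}^m(f_i+h_i)\quad(m<N),\qquad E=\frac N{N-1}+\sum_{i=1}^N(f_i+h_i).
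\end{equation}
For $N=2$ this gives $3E=\frac74+ca+3(\rho_2-\frac14c^2)a^2$, which is the equation of ref. [3].

We next estimate $f_i$ and $h_i$ uniformly for $0\le a\le\epsilon$, with $L$ to be chosen later. First, there is a constant $C_0\geq1$, independent of $L$, such that
\begin{equation}\tag{27}
|t_m|\le C_0/N,\qquad(m+1)|u_m|\le C_0/N\qquad(1\le m\le\sqrt N).
\end{equation}
Indeed, if this holds for the indices below $m$, then $g_{m-1}=1+o(1)$, $p_m=o(1/N)$ and $\sum_{i<m}|u_i|=o(1)$. Eq. (10) then gives $|f_m|\le C'/N$, with $C'$ independent of $C_0$ and $L$. By eqs. (22, 19), $|t_m|\le(C'+1)/N$ and $(m+1)|u_m|\le(C'+3)/N$, so we may take $C_0=C'+3$.

For the remaining indices we prove by induction that, for a suitable constant $A$,
\begin{equation}\tag{28}
|U_i|\le AN/k_i^2\qquad(1\le i<N).
\end{equation}
By eq. (27) this holds for $i\le\sqrt N$ if $A>2C_0$. Assume that it holds for $i<m$, where $\sqrt N<m\le N$. The constants implied by $O$ may now depend on $A$ and $L$.

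Expanding $t=\sqrt U$ expresses $t_i-U_i/2$ as a sum of products $U_{i_1}\cdots U_{i_j}$, with $j\ge2$, $i_1+\ldots+i_j=i$ and coefficients of modulus at most one. Every index but the largest is at most $N/2$, so that the corresponding factor is at most $4A/N$ in modulus. For a given largest index there are at most $jN^{j-2}/(j-2)!$ products. As $\sum_{1\le i'<i}|U_{i'}|\le AN/k_i$, we obtain
\begin{equation}\tag{29}
t_i=\tfrac12U_i+O(1/k_i)\qquad(1\le i\le m).
\end{equation}
With eq. (19), it follows that for $1\le i<m$
\begin{equation}\tag{30}
t_i=O(N/k_i^2),\qquad g_i=O(N/k_i),\qquad u_i=O\big(N/(ik_i^2)\big),
\end{equation}
and hence that $[x^i]u^2=O\big(\ln N/(ik_i^2)\big)$ for $i\le m$. Eq. (25) now gives
\begin{equation}\tag{31}
h_i=O\left(\frac{\ln N}{ik_i}\right)\quad(i<m),\qquad h_m=\frac{(k_m-1)U_m}{(m+1)(N-1)}+O\left(\frac{\ln N}{mk_m}\right).
\end{equation}
In particular $\sum_{i<m}|h_i|=o(1)$. We also need the bound
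\begin{equation}\tag{32}
\sum_{i\le m}k_i|f_i|\le C_L ,
\end{equation}
with $C_L$ independent of $A$. To obtain it we split the sum over $n$ in eq. (21) into two parts.

Consider first $n\le N/2$. A contributing monomial of $(1+u)^{n+2}$ has at most one factor $u_j$ with $j>N/2$, and if it has one then $k_i\le k_j$. By eq. (30), with all indices below $m$, the quantity
\[
\eta_0=\sum_{j\le N/2}|u_j|+\frac1N\sum_{j>N/2}k_j|u_j|
\]
is $O(\ln N/N)$. By eq. (10), these terms contribute at most $C\sum_n(2/3)^n(1+\eta_0)^{n+2}$ to eq. (32), and this is bounded independently of $A$ for large $N$. Since $\sum_{j>N/2}|u_j|=O(1)$, they contribute only $O(1/N)$ to the unweighted sum $\sum_i|f_i|$.

If instead $n=N-l>N/2$, then $k_i\le l+1$, and only the coefficients $[x^j](1+u)^{n+2}$ with $j\le l$ occur. In this range $|u_j|\le C/(Nj)$, where we take $C\ge1$. These coefficients are therefore bounded by those of $(1-x)^{-2C}$, and so by $(j+1)^{2C}$. By eq. (27) we may use $C=C_0$ when $l\le\sqrt N$. The contribution to eq. (32) is thus at most a constant times $L\sum_l(2/3)^l(l+1)^{2C_0+2}$, plus $o(1)$ from $l>\sqrt N$. This establishes eq. (32).

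For $m<N$, the relation $U_m=V_m-V_{m-1}$ and eq. (26) give
\begin{equation}\tag{33}
U_m=\frac{N-1}{k_m(k_m-1)}\big[Z_{m-1}+k_m(f_m+h_m)\big].
\end{equation}
By eqs. (26, 31, 32) we then have $\frac m{m+1}|U_m|\le2N(1+2C_L+o(1))/k_m^2$. The induction closes with $A=4C_L+2C_0+3$. We may therefore set $m=N$ in eqs. (29--32), and as $k_N=1$ we find $\sum_{i\le N}|h_i|=o(1)$.

Eq. (26) has now been reduced to
\[
E=1+\sum_{l<N/2}\rho_{N-l}a^{N-l}\sum_{j\le l}[x^j](1+u)^{N-l+2}+o(1).
\]
For $a\le0.9\epsilon$ this is $1+o(1)$. For $0.9\epsilon\le a\le\epsilon$ we put $y=\zeta/(Na)$ and $v(x)=N\sum_{1\le i\le\sqrt N}u_ix^i$. At fixed $l$ and $j$ we have $\rho_{N-l}a^{N-l}=\rho_Na^N(y^l+o(1))$, and by eq. (27), $[x^j](1+u)^{N-l+2}=[x^j]e^v+o(1)$. The bounds just found make the sum over $l$ uniformly convergent, and so
\begin{equation}\tag{34}
E(a)=1+\rho_Na^N\frac{e^{v(y)}}{1-y}+o(1).
\end{equation}
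As $|y|\le1/2$ and $|v(y)|\le C_0\ln2$, the factor multiplying $\rho_Na^N$ lies between $\frac23\,2^{-C_0}$ and $2^{C_0+1}$. We choose $L=2^{C_0+1}$. If $\rho_N<0$, then $E(\epsilon)<0$, so $E$ has a smallest positive root. At this root $|\rho_N|a^N\asymp1$, and hence $Na\to e|\zeta|$.

By eq. (29) and $g_N=0$, we have $\sum_1^NU_m=O(\ln N)$. Summing the first form of eq. (25) then gives $u(1)=o(1)$, so that $R_N^*=a(1+u(1))$ is as stated in eq. (23). The slope is $\gamma_N=ba\sum_{m<N}g_m$. By eq. (29), $\sum_{m<N}g_m=\frac12\sum_{m<N}V_m+O(N)$, while by eqs. (26, 32), $Z_m=1+o(1)+O(1/k_m)$. Thus $\sum_{m<N}V_m=N\ln N\,(1+o(1))$, which completes the derivation of eq. (23).

When $\zeta<0$, eq. (23) applies at every second order. The PMS fixed points then cannot converge to a non-zero IR limit.

\section{Infrared Fixed Points in Order Dependent Schemes}

We now suppose that there is an exact function $F$ with a fixed point $R^*>0$, and ask for terminating schemes that find it. Our assumptions are as follows. For some $\delta>0$ and some $\theta,\theta'$ strictly between $\pi/2$ and $\pi$, $F$ is analytic in
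\begin{equation}\tag{35}
\Omega=\big\{R:\ |\mathrm{Im}\,R|<\pi\delta,\ \ |\arg R|<\theta,\ \ |\arg(R^*-R)|<\theta'\big\}
\end{equation}
and is positive on $(0,R^*)$. There are also positive constants $M,z,r,\sigma$ and $\Delta\le1$ such that in $\Omega$
\begin{equation}\tag{36}
\Big|F(R)-\sum_{k<n}\rho_kR^k\Big|\le M\,n!\,|R/z|^n\qquad(|R|<r,\ n=0,1,2,\ldots)
\end{equation}
and
\begin{equation}\tag{37}
|F(R)-\sigma(R^*-R)|\le M|R^*-R|^{1+\Delta}.
\end{equation}
Eq. (36) is Watson's condition for $F$ to be the Borel sum of its series at small $R$ [18]. Eq. (37) says that the critical exponent is $\gamma=b\sigma R^{*2}$. It allows for the non-integer powers of $R^*-R$ that corrections to scaling are expected to produce [19]. Since $\delta$ may be as small as we like, nothing is assumed about $F$ away from the segment $[0,R^*]$. Eq. (9) is not needed.

We choose $\alpha$, $r_0$ and $\kappa$ so that
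\begin{equation}\tag{38}
1<\alpha<\frac{2\theta}\pi,\qquad0<r_0<\frac12,\qquad\theta_0\equiv\frac{\alpha\pi}2+\arcsin r_0<\theta,\qquad\kappa\ge\frac4z\Big(\frac2{r_0}\Big)^\alpha .
\end{equation}
At order $N$ we take $P$ to be the Taylor polynomial, of any degree $p\ge N^{1/\alpha}\ln^2N$, of
\begin{equation}\tag{39}
\phi(a)=\delta\ln\left(1+\frac a{\delta(1-\lambda a)^\alpha}\right),\qquad\lambda=\kappa N .
\end{equation}
The series for $R$ may thus terminate long before the order of the calculation, and its coefficients involve neither $R^*$ nor the $\rho_n$. Since $T_1=\alpha\kappa N-1/(2\delta)$, the scale $\mu$ grows exponentially with $N$.

We will show that at every large order this RS has an IR fixed point, and that with $\mathcal N=N^{1-1/\alpha}$,
\begin{equation}\tag{40a-c}
R_N^*=R^*+O(\mathcal N^{-1-\Delta}),\qquad\gamma_N=\gamma+O(\mathcal N^{-\Delta}),\qquad\sup_{Q>0}|R_N(Q)-R(Q)|=O(\mathcal N^{-\Delta}).
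\end{equation}
If in addition $F$ is analytic at $R^*$, then
\begin{equation}\tag{41}
|R_N^*-R^*|+|\gamma_N-\gamma|\le Ce^{-\mathcal N/C}.
\end{equation}

We begin with the properties of $P$. We regard $\phi$, $P$, $J$, $B$ and $B_N$ as functions of $x=\lambda a$, and a prime now denotes $d/dx$. With $w^*=e^{R^*/\delta}-1$ and $d=(\delta\lambda w^*)^{-1/\alpha}$, so that $Nd\asymp\mathcal N$, we have
\begin{equation}\tag{42}
\phi=\delta\ln(1+w),\qquad w=w^*x\,\xi^{-\alpha},\qquad\xi=\frac{1-x}d,\qquad\phi'=\frac{\delta w}{1+w}\,\frac{1+(\alpha-1)x}{x(1-x)} .
\end{equation}
In the disc $|x|\le1-d/4$ we have $\mathrm{Re}\,\xi\ge1/4$, so $w$ is bounded. In this disc $|\arg w|\le\theta_0$ if $|1-x|\le r_0$, while $w=O(1/N)$ if $|1-x|\ge r_0/2$. Thus $w$ stays in a fixed compact set that does not meet $(-\infty,-1]$. It follows that $\phi$ is analytic and bounded, that $|\phi|\asymp|w|$, and (as $\alpha<2$) that $|\phi/x|$ and $|\phi'|$ exceed $1/(CN)$.

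In the smaller disc $|x|\le1-d/2$, Cauchy's estimate bounds $|P-\phi|/|x|$ and $|P'-\phi'|$ by $Cd^{-2}e^{-pd/8}$, which is smaller than any power of $1/N$. Hence $P/\phi$ and $P'/\phi'$ tend uniformly to one there. In this disc $J=\lambda P^2/(x^2P')$ is consequently analytic, and
\begin{equation}\tag{43}
|J|\asymp|1-x|^{1-\alpha}\asymp\mathcal N|\xi|^{1-\alpha}.
\end{equation}
By the choice of $\kappa$, we also have $|P|\le z|x|/(2N)$ when $|1-x|\ge r_0/2$. Let $F_N=\sum_{k\le N}\rho_kR^k$. As $k!\le N^k$ for $k\le N+1$, eq. (36) shows that for such $x$
\begin{equation}\tag{44}
|F_N(P)|\le2M,\qquad\text{and}\qquad|F(P)-F_N(P)|\le M(|x|/2)^{N+1}\quad\text{if }P\in\Omega .
\end{equation}

We next find a region that $P$ maps into $\Omega$. On $|\xi-1|\le1/2$, $P$ tends uniformly to $\Phi(\xi)=\delta\ln(1+w^*\xi^{-\alpha})$, for which $\Phi(1)=R^*$ and $d\Phi/d\xi<0$ at $\xi=1$. There is therefore a real $x^*=1-d\xi^*$, with $\xi^*\to1$, at which $P=R^*$. Near this point
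\begin{equation}\tag{45}
R^*-P=P'(x^*)(x^*-x)\big(1+O(|x-x^*|/d)\big),\qquad P'(x^*)\asymp1/d .
\end{equation}
Fix $\chi$ with $\pi/2<\chi<\theta'$. By eq. (45) there is a small $\eta_1>0$ such that $|\arg(R^*-P)|<\theta'$ whenever $0<|x-x^*|\le\eta_1d$ and $|\arg(x^*-x)|\le\chi$. We set
\begin{equation}\tag{46}
D=\big\{x:\ |x|\le x^*+\eta d,\ \ |\arg(x^*-x)|\le\chi\big\},\qquad\eta=\min\big(\eta_1^2/4,\ \eta_1|\cos\chi|\big).
\end{equation}
This is a disc with a notch. The two sides of the notch meet at $x^*$ and have length at most $\eta_1d$.

If $x\in D$, $x\ne x^*$ and $|1-x|\le r_0$, then $P\in\Omega$. To see this, note that $|\mathrm{Im}\,\phi|\le\theta_0\delta$. Also $|\arg\phi|\le\theta_0$, because the argument of the integrand in $\ln(1+w)=\int_0^1dt/(t+1/w)$ lies between $0$ and $\arg w$. As $P/\phi\to1$, the first two conditions in eq. (35) hold. The third has already been arranged for $|x-x^*|\le\eta_1d$. Elsewhere in $D$ we have $|\xi-\xi^*|\ge\eta_1$ and $\mathrm{Re}(\xi-\xi^*)\ge-\eta$, so that $|\xi|^2\ge1+\eta_1^2/3$. Then $|w|$ is below $w^*$ by a fixed amount, and so $\mathrm{Re}\,P<R^*$.

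The exact function $B=JF(P)$ is thus defined on this part of $D$. Its linear part at $x^*$ is $\ell(x)=\sigma J(x^*)P'(x^*)(x^*-x)$. By eqs. (37, 43, 45), for $x\in D$ with $|x-x^*|\le\eta_1d$,
\begin{equation}\tag{47}
-\ell'\asymp N,\qquad|B-\ell|\le C\mathcal N^{-\Delta}\,|N(x-x^*)|^{1+\Delta}.
\end{equation}

We can now compare $B_N$ with $B$ at a real point $x\neq x^*$ with $0\le x\le x^*+1/N$. We cut $D$ in two along an arc $\Gamma$ centred at $1$. Its radius is $r_0$ or $r_0/2$, chosen so that $x$ is at least $r_0/4$ away from $\Gamma$. Let $H=JF_N(P)-\ell$ on the piece that contains the origin, and $H=B-\ell$ on the other piece. By eq. (4), the Taylor polynomial of $H$ of degree $N$ is $B_N-\ell$. If $\mathcal C$ is the sum of the boundaries of the two pieces, Cauchy's formula gives
\begin{equation}\tag{48}
B_N(x)-\ell(x)=\frac1{2\pi i}\int_{\mathcal C}\frac{H(y)\,dy}{y-x}-I(x),\qquad I(x)=\frac1{2\pi i}\int_{\mathcal C}\Big(\frac xy\Big)^{N+1}\frac{H(y)\,dy}{y-x}.
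\end{equation}
The first term on the right equals $H(x)$ if $x<x^*$ and vanishes if $x>x^*$.

There are three contributions to $I$. On $\Gamma$ only the jump of $H$ enters, and by eq. (44) it contributes $O((x/2)^{N+1})$. On the circle $|y|=x^*+\eta d$, the ratio $H/(y-x)$ is bounded by a power of $N$, while $|x^*/y|^N\le e^{-\mathcal N/C}$. On the sides of the notch, with $\tau=N|y-x^*|$, we have $N|y-x|\ge\tau\sin\chi$ and $|x^*/y|^N\le e^{-\tau/C}$. By eq. (47) the sides contribute at most $C\mathcal N^{-\Delta}(x/x^*)^{N+1}\int_0^\infty\tau^\Delta e^{-\tau/C}d\tau$. Differentiating with respect to $x$ near $x^*$ costs a factor $O(N)$ on $\Gamma$ and on the circle, and a factor $O(N(1+1/\tau))$ on the sides, where the integral still converges as $\Delta>0$. We thus have
\begin{equation}\tag{49}
|I(x)|\le C\mathcal N^{-\Delta}(x/x^*)^{N+1},\qquad\text{and}\qquad|I'(x)|\le CN\mathcal N^{-\Delta}\quad\text{if }|x-x^*|\le1/N .
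\end{equation}

Consider first $0\le x\le x^*-1/N$. Here $P$ is increasing, and $F(P)\ge(R^*-P)/C\ge1/(C\mathcal N)$, so that $B\ge\xi^{1-\alpha}/C$ by eq. (43). Moreover $\xi^{\alpha-1}(x/x^*)^{N/4}\le C$, since $\xi\le2+N(x^*-x)$. Eqs. (44, 48, 49) then give
\begin{equation}\tag{50}
\Big|\frac{B_N}B-1\Big|\le C\mathcal N^{-\Delta}\Big(\frac x{x^*}\Big)^{3N/4},\qquad\Big|\frac1{B_N}-\frac1B\Big|\le C\mathcal N^{-\Delta}\Big(\frac x{x^*}\Big)^{N/2}.
\end{equation}
In particular $B_N$ has no zero in this range.

Consider next $|x-x^*|\le1/N$. For $x<x^*$, eq. (47) and Cauchy's estimate on a disc of radius $(x^*-x)/2$ give $|H'|\le CN\mathcal N^{-\Delta}$. By eqs. (48, 49) and the continuity of $B_N$ and $B_N'$,
\begin{equation}\tag{51}
B_N(x^*)=O(\mathcal N^{-\Delta}),\qquad B_N'(x)=\ell'\,\big(1+O(\mathcal N^{-\Delta})\big).
\end{equation}
There is therefore exactly one zero in this interval, and it lies within $C\mathcal N^{-\Delta}/N$ of $x^*$. By eq. (50) it is the smallest positive zero of $B_N$. Eq. (40a) now follows from eq. (45). Eq. (40b) follows from eq. (51), since $-bx^{*2}\ell'/\lambda=b\sigma R^{*2}=\gamma$.

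To obtain eq. (40c), we note that for $x\le x^*-1/N$, eqs. (5, 50) give
\begin{equation}\tag{52}
\big|K[B_N](a)-K[B](a)\big|\le C\lambda\,\mathcal N^{-\Delta}\int_0^{x^*}\frac{dy}{y^2}\Big(\frac y{x^*}\Big)^{N/2}=O(\mathcal N^{-\Delta}).
\end{equation}
While the couplant is in this range, eqs. (6, 7) show that $R_N(Q)=R(Q')$ with $\ln(Q'/Q)=O(\mathcal N^{-\Delta})$. As $Q\,dR/dQ$ is bounded, $R_N(Q)-R(Q)=O(\mathcal N^{-\Delta})$. At the energy for which $x=x^*-1/N$, both functions are then within $C\mathcal N^{-\Delta}$ of $R^*$, by eq. (45). At lower energies they rise monotonically to $R_N^*$ and $R^*$ respectively. This proves eq. (40c).

If $F$ is analytic at $R^*$, we take $\eta_1$ small enough and fill in the notch. Only $\Gamma$ and the circle then contribute to $I$. Thus $B_N-B$ and its derivative are $O(e^{-\mathcal N/C})$ for $|x-x^*|\le1/N$, and eq. (41) follows.

The parameters in eq. (39) were chosen using $\theta$, $\delta$ and $z$, but convergence can be had without knowing any of these. Let $\mathcal F_j$ consist of those $F$ which satisfy eqs. (35--37) with
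\[
\theta=\theta'=\frac\pi2+\frac1j,\qquad\delta=r=z=\Delta=\frac1j,\qquad M=j,\qquad\frac1j\le R^*,\sigma\le j,
\]
and for which $F\ge(R^*-R)/j$ on $(0,R^*)$. Once $\alpha$, $r_0$ and $\kappa$ have been chosen for $\mathcal F_j$, all constants in our estimates depend only on $j$. There is thus an increasing sequence $N_j$ such that the three errors in eq. (40) are below $1/j$ throughout $\mathcal F_j$ when $N\ge N_j$. We use the parameters of $\mathcal F_j$ for $N_j\le N<N_{j+1}$. Any $F$ that satisfies our assumptions lies in $\mathcal F_j$ for all large $j$. Hence a single sequence of terminating schemes, independent of the theory and of the process, gives the correct $R^*$, $\gamma$ and $R(Q)$ for every such $F$.

Finally, we show that the exponent in eq. (41) cannot be improved by any method. Take $2\theta/\pi<\alpha'<2$ and consider
\begin{equation}\tag{53}
X(R)=\left(\frac{v-1}{v+1}\right)^{N+1},\qquad v=(1+NR)^{1/\alpha'} .
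\end{equation}
The expansion of $X$ begins at order $R^{N+1}$. As $\mathrm{Re}\,v>0$, we have $|X|<1$ both for $|\arg R|<\theta$ and for $|R|<1/N$, so the $k$th Taylor coefficient is at most $N^k$ in modulus. When $|\arg R|<\theta$ and $|NR|\ge1/2$, we have $|\arg v|\le\theta/\alpha'<\pi/2$ and $1/C\le|v|\le3N|R|$, whence $|X|\le e^{-1/(C|R|)}$. The remainder after $n$ terms of the series for $X$ is therefore at most
\begin{equation}\tag{54}
\begin{cases}
2|NR|^{\max(n,N+1)}&\text{if }|NR|\le1/2,\\
e^{-1/(C|R|)}&\text{if }|NR|\ge1/2,\ n\le N+1,\\
(n+1)|2NR|^n&\text{if }|NR|\ge1/2,\ n>N+1 .
\end{cases}
\end{equation}
Using $t^ne^{-t}\le n!$, with $t=N\ln2$, $t=1/(C|R|)$ or $t=n$, each of these is at most $2\,n!\,(C|R|)^n$. Thus $X$ satisfies a bound of the form of eq. (36), with constants independent of $N$.

Now let $F$ satisfy our assumptions and be analytic at $R^*$. Near $R^*$, $X$ tends uniformly to zero, but on the real axis it exceeds $\exp(-CN^{1-1/\alpha'})$. After decreasing $\delta$ if necessary, $F$ and $F+X$ both satisfy eqs. (35--37) with constants independent of $N$. They have the same $\rho_1,\ldots,\rho_N$, and yet their fixed points differ by at least $\exp(-CN^{1-1/\alpha'})$. Consequently no rule that uses only $\rho_1,\ldots,\rho_N$ can guarantee an error $O(\exp(-N^s))$ on such a class if $s>1-\pi/(2\theta)$. By eqs. (38, 41), the schemes of eq. (39) achieve every $s<1-\pi/(2\theta)$.

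\section{Discussion}

We have found that making the series for $R$ terminate, as proposed in ref. [1], transfers the divergence of perturbation theory to the $\beta$ function. When eq. (9) holds, the fixed points of a fixed scheme measure at high order only the position of the nearest renormalon. The proposal does succeed if the coefficient $x_2$, which ref. [1] relates to $\mu$, grows with the order together with the higher coefficients, as in eq. (39).

The difference can be seen in the model
\begin{equation}\tag{55}
F(R)=1+cR+\rho_2R^2+\rho_3R^2\int_0^\infty\frac{e^{-t/R}\,dt}{1+bt/2},
\end{equation}
with the three flavour values $b=9/2$, $c=16/9$, $\rho_2=-11.417$ and $\rho_3=-83.831$ [6]. This agrees with QCD through four loops. It is analytic in the cut plane and satisfies eq. (36) for every $\theta<\pi$. Since $F/R^2$ has a negative derivative and falls from $+\infty$ to $-\infty$, there is a single, simple, positive zero. For $n\ge3$ we have $\rho_n=\rho_3(n-3)!(-b/2)^{n-3}$, so eq. (9) holds as well. Along the odd orders, the prescription of ref. [1] and the PMS both give $R_N^*\to0$, whereas eq. (39) converges to the true zero.

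We should also explain how these results are related to earlier work. As $\delta\to\infty$, eq. (39) becomes the order dependent mapping of Seznec and Zinn-Justin [9]. Guida, Konishi and Suzuki [10] proved its convergence by a Cauchy representation of the remainder, using analyticity out to infinite coupling, and the exponent $1-1/\alpha$ already appears in these papers. Zinn-Justin [11] applied such a mapping covariantly to the $\beta$ function of $\phi^4_3$ theory and computed its zero numerically. The notched contour is the one used in singularity analysis [20], and optimality of conformal maps for convergent series is treated in ref. [21]. What Section 5 adds is a proof for the fixed point, the exponent and the whole trajectory, in polynomial schemes, which needs analyticity only near $(0,R^*)$ and allows a singularity at $R^*$. It also supplies a theory independent sequence of schemes and a matching lower bound.

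In QCD, the idea of letting $\mu$ grow with the order is due to Stevenson [7]. With one-loop running it has been shown to give a Borel integral with a finite cut-off [22], and so an error remains at infinite order; eq. (40) has no such error. Maxwell [23] has argued that the PMS has no finite limit when the series diverges in the 't Hooft scheme, and the reliability of fixed order freezing has been questioned in ref. [24]. Eq. (23) shows what happens to the PMS fixed point at the orders for which $\rho_N<0$. It says nothing about the PMS at non-zero $Q$, or about the ``pinch'' mechanism of ref. [6].

The status of our assumptions in QCD should be kept in mind. Eq. (9) has been derived here only in the large $b$ limit; with a finite number of flavours it is the expected effect of the first ultraviolet renormalon. IR renormalons are expected to violate eq. (36). Some condition of this kind is nevertheless needed by any method, since adding a multiple of $e^{-1/R}$ to $F$ moves its zero without changing any $\rho_n$.

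If a lateral Borel sum is used to define $F$, part of Section 5 carries over with a complex value of $\mu$. Suppose that $F(e^{i\psi}R)$ is analytic and bounded for $|\mathrm{Im}\,R|<\pi\delta$, $|\arg R|<\theta$ and $\mathrm{Re}\,R<R_1$, and obeys eq. (36) with coefficients $\rho_ke^{ik\psi}$. We use the scheme $e^{i\psi}P(e^{-i\psi}a)$, take any $w^*$ with $0<w^*<e^{R_1/\delta}-1$, and let $D$ be the disc $|x|\le1-d$, where now $x=\lambda e^{-i\psi}a$. Eq. (48), with $\ell=0$, then gives $B_N-B=O(e^{-\mathcal N/C})$ on compact subsets of $\mathrm{Re}\,\xi>1$. By Rouch\'e's theorem, every simple zero of $F$ of the form $e^{i\psi}\Phi(\xi)$ with $\mathrm{Re}\,\xi>1$ is approached at this rate.

All of these results concern the limit of high order, and they do not provide a better numerical value for $R_{e^+e^-}$ at four loops. It would be of interest to extend them to theories with several couplings.

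\end{document}
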